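\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Dissipative solutions of magnetic relaxation]
{A short proof of existence and stability for dissipative solutions of the
magnetic relaxation equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

The magnetic relaxation equations lower the energy of a divergence-free vector
field by moving its field lines. Brenier defined dissipative solutions for them
through a family of energy inequalities indexed by a time-dependent weight. He
showed that in two dimensions such solutions exist globally, as limits of
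viscous MHD flows, and that in any dimension they agree with the smooth solution
when there is one. We give short proofs of both statements. For existence, all
the weighted inequalities come from integrating one bound, valid at almost every
time, whose proof uses only time-independent test fields. For stability, the
weight in the definition takes the place of the Gronwall argument.

\section{Introduction}

Moffatt \cite{Mo} proposed to look for steady Euler flows of prescribed topology
by letting a magnetic field relax under a flow that carries its lines (see also
\cite{AK}). When the fluid obeys Darcy's law, this leads to the magnetic
relaxation equations (MRE)
\begin{equation}\label{MRE}
\partial_tB+\nabla\cdot(B\otimes v-v\otimes B)=0,\quad
v=\PP\nabla\cdot(B\otimes B),\quad \nabla\cdot B=0,
\end{equation}
posed here on the torus $D=(\R/\Z)^d$, with $\PP$ the Leray projector. Write
$F=\PP\nabla\cdot(B\otimes B)$. Smooth divergence-free fields that solve the
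first equation satisfy, in $L^2$ norms,
$$
\frac{d}{dt}\|B\|^2+\|v\|^2+\|F\|^2=\|v-F\|^2 .
$$
So the law $v=F$ amounts to asking that the left side be nonpositive, as in De
Giorgi's approach to gradient flows \cite{AGS}. Brenier \cite{Br} made this
inequality stable under weak convergence. He replaced $\|F\|^2$ by convex
functionals $K_r(B)$, $r\ge0$, and compensated with a factor $\exp\int r(t)\,dt$,
following Lions' treatment of the Euler equations \cite[\S4.4]{Li}. His main
result is that the resulting dissipative solutions exist for all $L^2$ data when
$d=2$, and obey a weak-strong stability estimate for every $d$. These are
Theorems \ref{stability} and \ref{existence} below. The statements are his, and
our purpose is to simplify the proofs.

\medskip
The existence proof in \cite{Br} starts from an MHD system with small inertia
$\e$. It tests this system against fields $z(t,x)$ constrained by the weight
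$r(t)$, forms the modulated energy $\|B\|^2+\e\|v+z\|^2$, carries the weight
through the limit, and finally moves a supremum over $z$ inside a time integral.
That last step is given without details. Carried out directly, it requires
choosing nearly optimal fields measurably in time and then smoothing them in time
while keeping the constraint.

None of these operations is needed. Let $(B,v)$ be a weak limit of the
approximations, with initial value $B^0$, and put
$$
N(t)=\|B^0\|^2-2\int_0^t\|v(s)\|^2ds .
$$
We show that $\|B(t)\|^2\le N(t)$ for all $t$ and that, at almost every time,
\begin{equation}\label{key}
\|v(t)\|^2+K_r(B(t))\le rN(t)-N'(t)\qquad\text{for all }r\ge0 .
\end{equation}
This follows from Fatou's lemma, with a fixed number $r$ and a fixed field
$z(x)$. The exceptional times depend only on $N$, so the supremum over $z$ can be
taken at each remaining time. The weight appears only in the last line of the
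proof, as an integrating factor for \eqref{key}.

For stability we keep the relative energy method \cite{Da,Li} and the choice of
test field made in \cite{Br}. We write the equations in terms of the symmetric
and antisymmetric parts of gradients, which reduces the computation to one
identity. We then take for $r$ the very constant that is to appear in the
estimate. This removes the auxiliary energy, the four-part splitting of the
remainder and the Gronwall argument of \cite{Br}.

\medskip
Working with a majorant of the energy is not a new idea. One such majorant,
depending on $r$, occurs in the stability proof of \cite{Br}, and \eqref{key} is a
pointwise-in-time relative of the energy-variational inequality of Eiter and
Lasarzik \cite{EL} for conservation laws. As in \cite{Br}, we pass to the limit in
the transport equation by a div-curl argument \cite{Mu}. Brenier's notion of
solution is discussed again in \cite{Br2,Br3}. Later work on the MRE includes
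local well-posedness \cite{BFV}, relaxation to particular equilibria
\cite{BFV,MN}, and weak solutions for strongly regularized velocity laws
\cite{Ta}. We know of no proof of Brenier's theorem by a method other than his.

\section{Dissipative solutions of the relaxation equations}

\subsection*{Preliminaries}

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of
$L^2(D)$, and $B_t$ for $B(t,\cdot)$. Let $H$ be the space of divergence-free
fields in $L^2(D;\R^d)$, and $H_w$ the same space with its weak topology. Our
conventions are $(\nabla z)_{ij}=\partial_jz_i$ and
$(\nabla\cdot M)_i=\sum_j\partial_jM_{ij}$. To a vector field $z$ we attach the
matrix fields
$$
S_z=\nabla z+\nabla z^T,\qquad J_z=\nabla z-\nabla z^T .
$$
For $r\ge0$, let $Z_r$ be the set of $z\in C^1(D;\R^d)\cap H$ such that
$S_z+rI$ is everywhere positive semidefinite. Brenier's functionals are
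\begin{equation}\label{K}
K_r(B)=\sup_{z\in Z_r}\big\{\ip{B}{(S_z+rI)B}-\|z\|^2\big\}\in[0,+\infty].
\end{equation}
Each quadratic form in \eqref{K} is continuous and nonnegative, hence convex and
weakly lower semicontinuous on $H$.

\subsection*{Definition of dissipative solutions}

\begin{Definition}[\cite{Br}]\label{def}
Let $T>0$ and $B^0\in H$. A dissipative solution of \eqref{MRE} on $[0,T]$ with
initial value $B^0$ is a pair $(B,v)$ such that
\begin{enumerate}
\item[i)] $B\in C^0([0,T];H_w)$ and $B_0=B^0$;
\item[ii)] $v\in L^2(0,T;H)$;
\item[iii)] $\partial_tB+\nabla\cdot(B\otimes v-v\otimes B)=0$ as distributions;
\item[iv)] for every integrable $r:[0,T]\to[0,\infty)$, with
$R(t)=\int_0^tr(s)\,ds$, and every $t\in[0,T]$,
\end{enumerate}
\begin{equation}\label{dissip}
\|B_t\|^2+\int_0^t\big(\|v_s\|^2+K_{r(s)}(B_s)\big)e^{R(t)-R(s)}ds
\le e^{R(t)}\|B^0\|^2 .
\end{equation}
\end{Definition}

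The integrand in \eqref{dissip} is measurable. Indeed, $Z_r=rZ_1$ for $r>0$, and
$K_0=0$ because $S_z$ is trace-free. Thus
$K_r(B_s)=\sup_{z\in Z_1}\{r\ip{B_s}{(S_z+I)B_s}-r^2\|z\|^2\}$, which is lower
semicontinuous in $(r,s)$.

Under i) and ii), an integration by parts shows that iii) is equivalent to
\begin{equation}\label{weak}
\ip{B_t-B_0}{\phi}=\int_0^t\ip{B}{J_\phi v}\,ds
\qquad\forall\,t\in[0,T],\ \ \phi\in C^\infty(D;\R^d).
\end{equation}
Similarly, testing iii) with $\chi(t)\beta(t,x)$, where $\beta$ is smooth and
$\chi\in C_c^\infty(0,T)$, shows that $t\mapsto\ip{B_t}{\beta_t}$ is absolutely
continuous, with
\begin{equation}\label{product}
\frac{d}{dt}\ip{B}{\beta}=\ip{B}{\partial_t\beta}+\ip{B}{J_\beta v}.
\end{equation}

\section{Stability of smooth solutions in the dissipative class}

Here $\Lip$ denotes the Lipschitz constant in $x$, maximized over $t\in[0,T]$.

\begin{Theorem}\label{stability}
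In any dimension $d$, let $(B,v)$ be a dissipative solution and $(\beta,\omega)$ a
smooth solution of \eqref{MRE} on $[0,T]$. Set
$C=2\Lip(\omega)+8\Lip(\beta)^2$. Then, for all $t\in[0,T]$,
\begin{equation}\label{stab}
\|B_t-\beta_t\|^2+\frac12\int_0^te^{C(t-s)}\|v_s-\omega_s\|^2ds
\le e^{Ct}\|B_0-\beta_0\|^2 .
\end{equation}
In particular, $(B,v)=(\beta,\omega)$ if $B_0=\beta_0$.
\end{Theorem}

\subsection*{Proof}

Put $b=B-\beta$, $u=v-\omega$, $S=S_\omega$ and $J=J_\beta$. Since
$$
S\beta-J\omega=(\beta\cdot\nabla)\omega-(\omega\cdot\nabla)\beta
+\nabla(\beta\cdot\omega),\qquad
J\beta=(\beta\cdot\nabla)\beta-\tfrac12\nabla|\beta|^2,
$$
the MRE say that $\partial_t\beta=\PP(S\beta-J\omega)$ and $\omega=\PP(J\beta)$.
By \eqref{product} and the antisymmetry of $J$,
$$
\frac{d}{dt}\ip{B}{\beta}=\ip{B}{S\beta}+\ip{B}{Ju}
=\ip{B}{S\beta}+\ip{b}{Ju}-\ip{\omega}{u}.
$$
The same formula for the pair $(B,v)=(\beta,\omega)$ reads
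$\frac{d}{dt}\|\beta\|^2=\ip{\beta}{S\beta}$. So the function
$G=\|b\|^2-\|B\|^2=\|\beta\|^2-2\ip{B}{\beta}$ is absolutely continuous. Using
$2\ip{\omega}{u}=\|v\|^2-\|\omega\|^2-\|u\|^2$, we find
$$
G'=\Big[\ip{b}{Sb}-2\ip{b}{Ju}-\|u\|^2\Big]
+\Big[\|v\|^2-\ip{B}{SB}-\|\omega\|^2\Big].
$$
The operator norms of $S$ and $J$ are at most $2\Lip(\omega)$ and $2\Lip(\beta)$.
By Young's inequality, the first bracket is at most $C\|b\|^2-\frac12\|u\|^2$.
Also $-\omega_t\in Z_C$, so by \eqref{K} the second bracket is at most
$\|v\|^2+K_C(B)-C\|B\|^2$. Therefore
$$
G'-CG+\tfrac12\|u\|^2\le\|v\|^2+K_C(B).
$$
Take this at time $s$, multiply by $e^{C(t-s)}$, integrate over $[0,t]$, and bound
the right side by \eqref{dissip} with $r\equiv C$:
$$
G(t)-e^{Ct}G(0)+\frac12\int_0^te^{C(t-s)}\|u_s\|^2ds
\le e^{Ct}\|B_0\|^2-\|B_t\|^2 .
$$
This is \eqref{stab}. \qed

\section{Existence of dissipative solutions on the two-dimensional torus}

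Let $d=2$. For $\e,\mu,\nu>0$, consider the MHD system with friction
\begin{equation}\label{MHD}
\begin{gathered}
\e\big(\partial_tv+\nabla\cdot(v\otimes v)\big)+v+\nabla p-\mu\Delta v
=\nabla\cdot(B\otimes B),\\
\partial_tB+\nabla\cdot(B\otimes v-v\otimes B)=\nu\Delta B,\qquad
\nabla\cdot v=\nabla\cdot B=0 .
\end{gathered}
\end{equation}
Like \cite{Br}, we use the classical fact that it has a unique global smooth
solution for all smooth divergence-free initial data (see \cite{DL,ST}; the linear
friction only adds a term of favorable sign to each energy estimate). This fact
serves only to define the approximations. The Appendix shows that the existence of
dissipative solutions does not depend on it.

\begin{Theorem}\label{existence}
For $d=2$, $T>0$ and any $B^0\in H$, the MRE have a dissipative solution on
$[0,T]$ with initial value $B^0$. More precisely, let $(B^n,v^n)$ solve
\eqref{MHD} with positive parameters $(\e_n,\mu_n,\nu_n)\to0$ and smooth data such
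that $B^n_0\to B^0$ and $\sqrt{\e_n}\,v^n_0\to0$ in $L^2$. Then $(B^n,v^n)$ has
subsequences converging in $C^0([0,T];H_w)\times L^2(0,T;H)_w$, and the limit of
each of them is a dissipative solution with initial value $B^0$.
\end{Theorem}

\subsection*{Proof}

\emph{Three properties of the approximations.} Omitting the index $n$, the energy
balance for \eqref{MHD} is
\begin{multline*}
\|B_t\|^2+\e\|v_t\|^2+2\int_0^t\big(\|v\|^2+\mu\|\nabla v\|^2
+\nu\|\nabla B\|^2\big)ds\\
=\|B_0\|^2+\e\|v_0\|^2=\|B^0\|^2+o(1).
\end{multline*}
Fix $\phi\in C^\infty(D;\R^2)$ and $z\in C^1(D;\R^2)\cap H$, both independent of
time, and $0\le s<t\le T$. Pairing the second equation of \eqref{MHD} with $\phi$
and the first with $2z$ gives
\begin{align*}
\ip{B_t-B_0}{\phi}-\int_0^t\ip{B}{J_\phi v}&=\nu\int_0^t\ip{B}{\Delta\phi},\\
\int_s^t\big(\ip{B}{S_zB}+2\ip{v}{z}\big)
&=2\e\ip{v_s-v_t}{z}+\int_s^t\big(\e\ip{v}{S_zv}-2\mu\ip{\nabla v}{\nabla z}\big).
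\end{align*}
By the energy balance, the right sides are $O(\nu)$ and $O(\sqrt\e+\sqrt\mu)$.
Hence, with errors uniform in time,
\begin{gather}
\|B^n_t\|^2+2\int_0^t\|v^n\|^2\le\|B^0\|^2+o(1),\label{a}\\
\ip{B^n_t-B^0}{\phi}=\int_0^t\ip{B^n}{J_\phi v^n}+o(1),\label{b}\\
\int_s^t\ip{B^n}{S_zB^n}=-2\int_s^t\ip{v^n}{z}+o(1).\label{c}
\end{gather}
Nothing else about \eqref{MHD} will be used.

\medskip
\emph{The limit and the transport equation.} By \eqref{a}, $B^n_t$ is bounded in
$H$ uniformly in $t$, and $v^n$ is bounded in $L^2(0,T;H)$. So the integrals in
\eqref{b} are uniformly $\frac12$-H\"older in $t$. Apply the Arzel\`a--Ascoli
theorem for a countable set of smooth $\phi$ dense in $L^2$. Along a subsequence,
$B^n\to B$ in $C^0([0,T];H_w)$ and $v^n\rightharpoonup v$ in $L^2(0,T;H)$. Any such
limit satisfies i) and ii).

Since $d=2$, the operator $\PP J_\phi$ is compact on $H$. Indeed, for $b\in H$ we
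have $J_\phi b=jb^\perp$, where $j=\partial_2\phi_1-\partial_1\phi_2$ and
$b^\perp=(b_2,-b_1)$. The field $b^\perp$ is curl-free, so $b^\perp=m+\nabla a$
with $m\in\R^2$ and $a\in H^1(D)$ of mean zero. Then
$$
\PP J_\phi b=\PP(jm-a\nabla j),
$$
and $b\mapsto(m,a)\in\R^2\times L^2(D)$ is compact by Rellich's theorem.
Consequently $\PP J_\phi B^n_t\to\PP J_\phi B_t$ strongly for each $t$, and thus in
$L^2(0,T;H)$ by dominated convergence. As
$\ip{B^n}{J_\phi v^n}=-\ip{\PP J_\phi B^n}{v^n}$, the limit of \eqref{b} is
\eqref{weak}. This proves iii).

\medskip
\emph{The dissipation inequality.} By \eqref{a} and weak lower semicontinuity of
norms, for every $t$,
\begin{equation}\label{N}
\|B_t\|^2\le\limsup_n\|B^n_t\|^2\le N(t):=\|B^0\|^2-2\int_0^t\|v\|^2 .
\end{equation}
Fix a number $r\ge0$ and a field $z\in Z_r$. Recall that
$Q(B)=\ip{B}{(S_z+rI)B}$ is nonnegative and weakly lower semicontinuous. For $s<t$,
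\begin{align*}
\int_s^tQ(B)\le\liminf_n\int_s^tQ(B^n)
&\le\int_s^t\big(rN-2\ip{v}{z}\big)\\
&\le\int_s^t\big(rN+\|v\|^2+\|z\|^2\big).
\end{align*}
The first inequality is Fatou's lemma. The second follows from \eqref{c} and from
$\limsup_n\int_s^t\|B^n\|^2\le\int_s^tN$, which holds by \eqref{N} because the
integrands are uniformly bounded.

Let $s<T$ be a time at which $N'(s)=-2\|v_s\|^2$. Almost every $s$ qualifies, and
the condition involves neither $r$ nor $z$. Divide by $t-s$ and let
$t\downarrow s$. Since $\tau\mapsto Q(B_\tau)$ is lower semicontinuous, we get
$$
Q(B_s)-\|z\|^2\le rN(s)+\|v_s\|^2 .
$$
The supremum over $z\in Z_r$ gives \eqref{key}, that is,
$$
\|v_s\|^2+K_r(B_s)\le rN(s)-N'(s)\qquad\text{for all }r\ge0 .
$$
Now let $r(\cdot)$ be any weight as in iv). Taking $r=r(s)$, we obtain
\begin{align*}
\int_0^t\big(\|v_s\|^2+K_{r(s)}(B_s)\big)e^{R(t)-R(s)}ds
&\le-e^{R(t)}\int_0^t\big(Ne^{-R}\big)'ds\\
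&=e^{R(t)}\|B^0\|^2-N(t).
\end{align*}
Since $N(t)\ge\|B_t\|^2$, this is \eqref{dissip}. \qed

\medskip
As in the proof in \cite{Br}, convergence is obtained along subsequences. If a
smooth solution with initial value $B^0$ exists on $[0,T]$, then Theorem
\ref{stability} identifies every limit with it, and the whole sequence converges.

\section{Appendix}

\subsection{Existence from ordinary differential equations}

The first sentence of Theorem \ref{existence} can be proved without \eqref{MHD}.
Let $\PP_n$ be the orthogonal projector onto divergence-free trigonometric
polynomials of degree at most $n$, and solve
$$
\partial_tB^n+\PP_n\nabla\cdot(B^n\otimes v^n-v^n\otimes B^n)=0,\qquad
v^n=\PP_n\nabla\cdot(B^n\otimes B^n),
$$
with $B^n_0=\PP_nB^0$. This is a polynomial differential equation in finite
dimension, along which
$$
\frac{d}{dt}\|B^n\|^2=-2\ip{J_{B^n}B^n}{v^n}=-2\|v^n\|^2 .
$$
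So the solution is global and satisfies \eqref{a}. If $\phi$ and $z$ are
trigonometric polynomials of degree at most $n$, with $z$ divergence-free, then
\eqref{c} holds with no error term, and so does \eqref{b}, because
$\nabla\cdot(B^n\otimes v^n-v^n\otimes B^n)$ is divergence-free. By \eqref{a}, all
terms in \eqref{b} and \eqref{c} are linear forms in $\phi$ or $z$ that are bounded
for the $C^1$ norm, uniformly in $n$ and in time. Approximating $\phi$ and $z$ by
their Fej\'er means gives \eqref{b} and \eqref{c} in general. The rest of the proof
of Theorem \ref{existence} applies unchanged.

\end{document}
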